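# Photon capture cones of the Ernst spacetime and the dimension of their boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon capture and escape cones of static observers in the Ernst spacetime are studied on the whole sky, without restriction to the equatorial plane. Contrary to statements in the literature, photons with non-zero impact parameter $l$ can escape to infinity. They do so along the magnetic axis, and the sharp threshold is $|l|<3\sqrt3/(16B)$. For every non-zero field strength $B$ and every observer off the axis, the common boundary of the capture cone and the two escape cones is proved to have Hausdorff dimension two, the dimension of the sky itself. The proof rests on the convergence of a return map of the photon motion to the Hénon–Devaney map. It also shows that the photon motion has no analytic Carter-like constant.

## 1. Introduction

The Ernst, or Schwarzschild–Melvin, spacetime [1] is an exact solution of the Einstein–Maxwell equations describing a non-rotating black hole in an external magnetic field of strength $B$. It is a standard model for the gravitational effect of such a field on light. The field acts as a cylindrical mirror: however weak it is, it turns back every photon with non-zero axial angular momentum that moves far enough from the axis.

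Equatorial photons were studied in [2, 3]. Stuchlík and Hledík [4] found their capture cones and showed that, within the equatorial plane, only the outward radial photon escapes. Off this plane, Lima Junior *et al* [5] found chaotic lensing and multiple shadows by ray tracing. Khan and Perlick [6] obtained analytic formulae for the vertical and horizontal diameters of the shadow. Both papers state that photons with non-zero axial angular momentum cannot reach infinity. Their argument, however, bounds only the distance from the axis.

Chaos has been detected numerically for massive particles [7] and photons [5, 8]. For massive particles, Bizyaev [9] found regions of possible motion that are open along the axis, and computed a Melnikov integral. Fractal boundaries are also known, largely from numerical work, for binary black-hole shadows [10, 11] and for charged particles in a test magnetic field [12, 13]. Some of them show the Wada property, meaning that a boundary point belongs to three basins at once. To our knowledge, no such property has been proved for light in the Ernst spacetime.

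We prove that, for every $B>0$ and every static observer off the axis, the directions lying simultaneously on the boundaries of the capture cone and both escape cones form a set of Hausdorff dimension two. For an equatorial observer, this holds in every neighbourhood of the single escape direction found in [4].

In Section 2 we give exact capture and escape criteria. In Section 3 we show that photons of small impact parameter are governed by the Hénon–Devaney map, known from the restricted three-body problem [14]. In Section 4 we construct horseshoes of nearly full dimension and locate them on the observer's sky. The idea of reaching full dimension through a sequence of thick horseshoes is familiar from the standard map [15, 16], and the path-crossing argument is of the kind used in [17]. Section 5 discusses the scope of the result.

## 2. Photon capture and escape cones

We use geometric units, put the mass equal to one, and normalize $B>0$ as in [4]; it is half the parameter used in [5, 6]. With $\rho=r\sin\theta$ and $z=r\cos\theta$, the line element is

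$$
ds^2=\Lambda^2\left(-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2\right)+\frac{\rho^2}{\Lambda^2}\,d\phi^2,\qquad f=1-\frac2r,\quad \Lambda=1+B^2\rho^2 .
$$

We set the photon energy $-p_t$ equal to one, so that $l=p_\phi$ is the impact parameter. A dot denotes the derivative with respect to a parameter $\sigma$, related to the affine parameter by $d\lambda=\Lambda^2d\sigma$. The motion is generated by

$$
H=\frac12\left(fp_r^2-\frac1f+\frac{h^2}{r^2}+V\right)=0,\qquad h^2=p_\theta^2+\frac{l^2}{\sin^2\theta},
\tag{1}
$$

where

$$
V=l^2\,\frac{\Lambda^4-1}{\rho^2}=l^2\left(4B^2+6B^4\rho^2+4B^6\rho^4+B^8\rho^6\right).
$$

Note that $V\ge0$ and $V_\rho\ge0$.

The azimuth does not affect the fate of a photon. We therefore replace it by an auxiliary angle $\varphi$ with $\dot\varphi=l/\rho^2$. Let $\mathbf x=(x,y,z)$ be the Euclidean vector with spherical coordinates $(r,\theta,\varphi)$. Then $\mathbf J=\mathbf x\times\dot{\mathbf x}$ has $|\mathbf J|=h$ and $J_z=l$, and Hamilton's equations give

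$$
\dot r^2=1-f\left(\frac{h^2}{r^2}+V\right),\qquad
\ddot r=\frac{(r-3)h^2}{r^4}-\frac{V}{r^2}-\frac{f\rho V_\rho}{2r},\qquad
\dot{\mathbf J}=-\tfrac12\,\mathbf x\times\nabla V .
\tag{2}
$$

The last two equations combine into

$$
\ddot{\mathbf x}=-\tfrac12\nabla V-\frac{\mathbf x}{r^3}\left(\frac{3h^2}{r^2}+V-\rho V_\rho\right).
\tag{3}
$$

This equation is smooth on the axis and depends smoothly on $l$. For $l=0$ it describes Schwarzschild rays in a meridional plane, as noted in [5].

A static observer at $(r_0,\theta_0)$, with $r_0>2$ and $0<\theta_0<\pi$, assigns to a photon the unit direction

$$
(d_r,d_\theta,d_\phi)=\left(\dot r,\ \sqrt f\,r\dot\theta,\ \frac{\Lambda^2\sqrt f}{\rho}\,l\right).
$$

Let $\chi$ be the polar angle of the pair $(d_r,d_\theta)$. Then $(l,\chi)$ are smooth coordinates on the sky away from $d_\phi=\pm1$.

The *capture cone* $\mathcal C$ consists of the directions whose photons reach $r=2$. The *escape cones* $\mathcal E_\pm$ consist of those for which $\pm\dot z$ tends to a positive limit. A photon is *bound* if $r$ stays in a compact subset of $(2,\infty)$ for all $\sigma\ge0$.

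By (2), $\ddot r\le0$ for $2\le r\le3$. A photon is therefore captured if and only if, at some moment,

$$
r<3,\qquad \dot r<0 .
\tag{4}
$$

By (1), $h^2/r^2+V\le1/f$, so the bracket in (3) is at most $3/f$. For $z>2$ this gives

$$
\ddot z\ge-\frac{3z}{r^2(r-2)}\ge-\frac{3}{z(z-2)} .
$$

Hence $\dot z^2-3\ln[z/(z-2)]$ cannot decrease while $\dot z>0$. Since also $|\dot{\mathbf x}|^2\le1/f$, a photon belongs to $\mathcal E_+$ if and only if, at some moment,

$$
z>2,\qquad \dot z>\left(3\ln\frac{z}{z-2}\right)^{1/2}.
\tag{5}
$$

The criterion for $\mathcal E_-$ is the mirror image. The inequalities (4) and (5) are strict, so the three cones are open and disjoint.

The minimum of $\Lambda^4/\rho^2$ is attained at $\rho=1/(\sqrt3B)$. It equals $1/l_*^2$, where

$$
l_*=\frac{3\sqrt3}{16B}.
$$

Equation (1) gives $\dot z^2\le1/f-l^2/l_*^2$, so an escaping photon has $|l|<l_*$. Conversely, let $|l|<l_*$, and emit a photon upwards at $\rho=1/(\sqrt3B)$ with $\dot\rho=0$. As the height of emission grows, the initial value of $\dot z^2$ tends to $1-l^2/l_*^2>0$, and (5) eventually holds.

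Next consider the outward meridional rays of our observer that escape. Such a ray sweeps the angle

$$
\Theta(\chi)=\int_{r_0}^\infty\frac{b\,dr}{r^2\sqrt{1-fb^2/r^2}},\qquad b=\frac{r_0\sin\chi}{\sqrt{f(r_0)}},
$$

and $\dot z\to\cos(\theta_0+\Theta)$ along it. The function $\Theta$ is odd, continuous and strictly increasing. Its supremum is infinite for $r_0\le3$. For $r_0>3$ it is the angle swept by the tangential ray, which exceeds $\pi/2$.

There is thus a unique $\chi_0$ with $\theta_0+\Theta(\chi_0)=\pi/2$. We denote the direction $(l,\chi)=(0,\chi_0)$ by $\mathbf d_0$. For an equatorial observer it is the outward radial direction. The neighbouring meridional directions lie in $\mathcal E_+$ on one side of $\mathbf d_0$ and in $\mathcal E_-$ on the other, while the inward radial direction lies in $\mathcal C$. We have shown the following.

**(A)** *For every $B>0$ and every static observer off the axis, $\mathcal C$, $\mathcal E_+$ and $\mathcal E_-$ are open and have positive solid angle. Escaping photons with impact parameter $l$ exist in the spacetime if and only if $|l|<l_*$.*

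## 3. Return map

We now fix $B$ and let $l\to0$. By symmetry we may take $l>0$. Put

$$
\epsilon=(lB^4)^{1/6},\qquad \beta=\epsilon^4/B^2 .
$$

A nearly horizontal photon is turned back at $\rho\approx\epsilon^{-2}$. If it then passes the axis at a height of order $\epsilon^{-1}$, it is deflected through an angle of order $\epsilon$. This changes its height at the next passage by a further amount of order $\epsilon^{-1}$. We therefore introduce

$$
\mathbf x=\left(\frac{X}{\epsilon^2},\frac Y\epsilon,\frac Z\epsilon\right),\quad
\tau=\epsilon^2\sigma,\quad
\xi=\epsilon^2\rho=\sqrt{X^2+\epsilon^2Y^2},\quad
R=\epsilon^2r=\sqrt{\xi^2+\epsilon^2Z^2}.
$$

A prime denotes $d/d\tau$. In these variables

$$
V=\xi^6+4\beta\xi^4+6\beta^2\xi^2+4\beta^3,\qquad \nu\equiv\frac{V_\xi}{2\xi}=3\xi^4+8\beta\xi^2+6\beta^2,
$$

$$
\mathbf J=\left(YZ'-ZY',\ \frac{ZX'-XZ'}{\epsilon},\ \frac{XY'-YX'}{\epsilon}\right).
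\tag{6}
$$

With $k=\epsilon h$, equation (3) becomes exactly

$$
X''=-(\nu+\gamma)X,\qquad Y''=-(\nu+\gamma)Y,\qquad Z''=-\gamma Z,
\tag{7}
$$

where

$$
\gamma=\frac{3\epsilon^4k^2}{R^5}+\frac{\epsilon^2(V-2\xi^2\nu)}{R^3}.
$$

The constraint (1) becomes

$$
X'^2+\epsilon^2(Y'^2+Z'^2)=1-\left(1-\frac{2\epsilon^2}{R}\right)V+\frac{2\epsilon^4k^2}{R^3}.
\tag{8}
$$

Let $\Sigma$ be the section $\xi=\frac12$, $\xi'<0$. On it we rotate about the axis so that $X=\frac12$ and $Y=0$; then $Y'=2\epsilon l$. For bounded $(Z,Z')$ and small $\epsilon$, equation (8) determines $X'<0$ as an analytic function of $(Z,Z',\epsilon)$. Define

$$
\tau_0=2\int_0^1\frac{d\xi}{\sqrt{1-\xi^6}},\qquad \tau_1=\int_0^{1/2}\frac{d\xi}{\sqrt{1-\xi^6}},\qquad a=2\sqrt{\tau_0},
$$

and take as coordinates on $\Sigma$

$$
\zeta=\frac{Z+\tau_1Z'}{a},\qquad u=\frac{\tau_0Z'}{a}.
$$

Thus $Z_*=a\zeta$ is the height extrapolated to the axis. Below, $o(1)$ refers to $\epsilon\to0$ and is uniform on the sets of initial data considered.

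Let $(\zeta,u)$ range over a compact set on which $\zeta\ne0$. For $|X|\le\frac12$ we use $X$ as the independent variable and $\mathbf q=(Y,Z,X',Y',Z')$ as the unknown. We first follow the solution for as long as

$$
|\mathbf q|\le A,\qquad |X'|\ge\tfrac12,\qquad R\ge(|X|+\epsilon)/A,
\tag{9}
$$

where $A$ is a constant on which the error terms may depend. Under (9) the second term of $\gamma$ is $O(\epsilon^2)$. The right-hand side of the system for $d\mathbf q/dX$, together with its first and second derivatives with respect to $\mathbf q$, is bounded by a constant times

$$
1+\frac{\epsilon^4}{(|X|+\epsilon)^5}.
\tag{10}
$$

The integral of (10) over $X$ is bounded uniformly in $\epsilon$.

Equation (8) gives $X'^2=1-X^6+O(\epsilon)$. The function $Y$ solves a homogeneous linear equation with uniformly integrable coefficients and $o(1)$ initial data, so $Y,Y'=o(1)$.

The integral of $|\gamma|$ over $|X|\ge\sqrt\epsilon$ is $O(\epsilon^2)$. Hence $Z'$ is constant up to $o(1)$ on each side of the layer $|X|\le\sqrt\epsilon$. Inside the layer,

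$$
Z=Z_*+o(1),\qquad |X'|=1+o(1),\qquad k^2=Z_*^2+o(1).
$$

Substituting $X=\epsilon v$ and using (10) for dominated convergence, we find that $Z'$ changes across the layer by

$$
-\int_{-\infty}^{\infty}\frac{3Z_*^3\,dv}{(v^2+Z_*^2)^{5/2}}+o(1)=-\frac4{Z_*}+o(1).
\tag{11}
$$

This is the Einstein deflection. Over any part of the layer the change is at most $4/|Z_*|+o(1)$ in magnitude.

The limiting values just found do not depend on $A$. If $A$ is chosen large and then $\epsilon$ small, none of the inequalities (9) can become an equality. They therefore hold all the way to $X=-\frac12$.

Gronwall's inequality and (10) now bound the first and second derivatives of the solution with respect to $(\zeta,u)$, uniformly in $\epsilon$. Uniform convergence with bounded second derivatives implies convergence of first derivatives. We apply this on a slightly larger compact set to include the boundary points.

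From $X=-\frac12$ until the next crossing of $\Sigma$, the radius $R$ stays away from zero. There (7) is a smooth perturbation of

$$
X''=-3X^5,\qquad Y''=-3X^4Y,\qquad Z''=0,
$$

and the crossing is transversal. In the limit, successive passages of the axis are separated by the time $\tau_0$. Hence $Z'$ is replaced by $Z'-4/Z_*$, and $Z_*$ by $Z_*+\tau_0(Z'-4/Z_*)$. Since $a^2=4\tau_0$, we arrive at the following statement.

**(B)** *On every compact subset of $\{\zeta\ne0\}$, the return map $P$ of $\Sigma$ is defined for small $\epsilon$ and converges in $C^1$ to*

$$
F(\zeta,u)=\left(\zeta+u-\frac1\zeta,\ u-\frac1\zeta\right).
\tag{12}
$$

*During one return, $r$ lies between positive constant multiples of $\epsilon^{-1}$ and $\epsilon^{-2}$.*

Up to the names and signs of the variables, $F$ is the Hénon–Devaney map [14].

To treat close encounters we need a comparison with Schwarzschild rays. For $r\le2/\epsilon$ we have $V=O(\epsilon^6)$ and, by (2), $\dot{\mathbf J}=O(\epsilon^6)$. Consider a stretch of the ray on which $h$ is bounded and $|\dot r|$ is bounded away from zero. It lasts a time $O(1/\epsilon)$, so $\mathbf J$ changes by $O(\epsilon^5)$. The unit vector $\mathbf n=\mathbf x/r$ and the velocity satisfy

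$$
\frac{d\mathbf n}{d(1/r)}=-\frac{\mathbf J\times\mathbf n}{\dot r},\qquad
\dot{\mathbf x}=\dot r\,\mathbf n+\frac{\mathbf J\times\mathbf n}{r},
\tag{13}
$$

with $\dot r$ given by (2). These equations are regular at $1/r=0$. Thus $\mathbf n$ and $\dot{\mathbf x}$ stay within $o(1)$ of their values, at the same radius, on the Schwarzschild ray with the limiting data. The assumptions on $h$ and $\dot r$ persist wherever they hold for that ray.

Now let $|\zeta|\le1$, with $u$ bounded, and follow the photon from $\Sigma$ only as far as $X=\epsilon$. The last inequality in (9) is then automatic, even for $\zeta=0$. The integral in (11) runs over $v\ge1$ and is at most $\frac34|Z_*|^3$ in magnitude. The argument above therefore gives, at $X=\epsilon$,

$$
Y,Y'=o(1),\qquad X'=-1+o(1),\qquad Z=a\zeta+o(1),\qquad Z'=O(1).
$$

By (6), $\epsilon J_y=-a\zeta+o(1)$ there.

Fix a number $b$. For small $\epsilon$, any continuous path of such data running from $\zeta=-1$ to $\zeta=1$ contains a photon with $J_y=b$ at $X=\epsilon$. For this photon (6) gives $Z=O(\epsilon)$. It is thus at $r\sim1/\epsilon$, moving inwards, with

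$$
\mathbf n=(1,0,0)+o(1),\qquad \mathbf J=(0,b,0)+o(1).
$$

By (13), its state at $r=2|b|+4$ tends to that of the Schwarzschild ray arriving horizontally with angular momentum $b$.

For $b=0$ that ray is captured. For $b=\pm b_1$, with $b_1$ large and fixed, it is deflected through a small non-zero angle. One of these two rays escapes upwards and the other downwards. Each of the three rays satisfies (4), (5) or the mirror image of (5) after a finite time. Continuous dependence on the data and on $l$ then yields the next statement.

**(C)** *Fix $u_*>0$. For small $\epsilon$, every continuous path in $|\zeta|\le1$, $|u|\le u_*$ that joins $\zeta=-1$ to $\zeta=1$ contains a captured photon, a photon escaping upwards and a photon escaping downwards.*

It remains to connect the observer with $\Sigma$. Fix a small $\eta>0$ and consider the directions $(l,\chi)$ with $|\chi-\chi_0|\le\eta$. On the corresponding Schwarzschild rays $\dot r$ has a positive lower bound. By (13), our photons reach $r=1/\epsilon$ transversally, with $\mathbf J=O(1)$ and

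$$
\dot z=\cos(\theta_0+\Theta(\chi))+o(1).
$$

At the two ends of the interval these values have opposite signs and are bounded away from zero. We may therefore choose a subinterval on which $\tau_0\dot z/(a\epsilon)$, evaluated at $r=1/\epsilon$, runs from $-2$ to $2$ without leaving $[-2,2]$.

On this subinterval the second equation of (13) gives $Z=n_z=O(\epsilon)$. Rotating so that $Y=0$ and $X>0$, we have $X\sim\epsilon$, $X'=1+o(1)$ and $Y'=o(1)$. The argument following (9) applies to the outward motion. Since $Z=o(1)$ in the layer, the change in $Z'$ is $o(1)$. The photon reaches $\Sigma$ transversally with $Z+\tau_1Z'=\tau_0Z'+o(1)$. This proves the following.

**(D)** *For small $l$, some interval of directions $(l,\chi)$ with $|\chi-\chi_0|\le\eta$ is carried smoothly onto a path in $\Sigma$. Along it $u=\zeta+o(1)$, and $\zeta$ runs from $-2+o(1)$ to $2+o(1)$.*

## 4. Boundary of the cones

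Fix a large number $U$ and define the rectangle

$$
S=\left\{-1\le\zeta\le-\frac1{4U},\quad -2U\le u\le0\right\}.
$$

A photon in $S$ passes below the hole and can be deflected strongly upwards. It then makes a long excursion before it returns. We shall show that the number of possible durations of the excursion is almost as large, on a logarithmic scale, as the greatest stretching it produces.

Write $(\zeta_j,u_j)=F^j(p)$, so that

$$
u_{j+1}=u_j-\frac1{\zeta_j},\qquad \zeta_{j+1}=\zeta_j+u_{j+1}.
$$

Assume, for some $n\ge2$, that

$$
p\in S,\qquad \tfrac12U\le u_1\le U,\qquad \zeta_1,\dots,\zeta_{n-1}\ge1 .
\tag{14}
$$

Then $\zeta_1\le U$, and $u_1,\dots,u_n$ decrease in steps of at most one. The sequence $\zeta_1,\dots,\zeta_{n-1}$ is concave, so the total variation of $1/\zeta_j$ along it is at most two. The constants implied in the following estimates are absolute.

Put $e_j=\frac12u_ju_{j+1}+\ln\zeta_j$. For $2\le j\le n-1$,

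$$
e_j-e_{j-1}=\int_{\zeta_{j-1}}^{\zeta_j}\frac{d\zeta}{\zeta}-\frac{u_j}2\left(\frac1{\zeta_{j-1}}+\frac1{\zeta_j}\right).
$$

This is the error of the trapezoidal rule for a monotone function. Its modulus is at most $\frac12|u_j|\,|\zeta_j^{-1}-\zeta_{j-1}^{-1}|$. With $\bar u=\max_{1\le j<n}|u_j|$, summation gives $|e_j-e_1|\le\bar u$. Consequently

$$
\left|\tfrac12u_j^2+\ln\zeta_j-\tfrac12u_1^2\right|\le2\bar u+U .
$$

Choosing $j$ with $|u_j|=\bar u$, we find $\bar u\le U+4$. Therefore

$$
\tfrac12u_j^2+\ln\zeta_j=\tfrac12u_1^2+O(U)\quad(1\le j<n),\qquad
\sum_{j=1}^{n-1}\frac1{\zeta_j}=u_1-u_n=O(U).
\tag{15}
$$

The greatest height $\zeta_{\max}=\max_{1\le j<n}\zeta_j$ is thus at most $\exp[\frac12u_1^2+O(U)]$. The sum in (15) gives $n-1\le O(U)\,\zeta_{\max}$.

Suppose in addition that $\zeta_n\le1$. Then $u_n\le0$ and $\zeta_{n-1}=O(U)$, so (15) gives $u_n=-u_1+O(1)$. At the last index $j$ with $u_j>0$ we have $u_j\le1$. There $\ln\zeta_j=\frac12u_1^2+O(U)$, while $\zeta_j\le nU$. This bounds $n$ from below.

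For the derivative, the variational equations are

$$
\delta u_{j+1}=\delta u_j+\frac{\delta\zeta_j}{\zeta_j^2},\qquad \delta\zeta_{j+1}=\delta\zeta_j+\delta u_{j+1}.
$$

In the weighted norm $w_j=|\delta\zeta_j|/\zeta_j+|\delta u_j|$ they imply

$$
w_{j+1}\le\max\left(1,\frac{\zeta_j}{\zeta_{j+1}}\right)\left(1+\frac1{\zeta_j}\right)\left(1+\frac1{\zeta_{j+1}}\right)w_j,\qquad 1\le j\le n-2 .
$$

By concavity, the product of the first factors is at most $\zeta_{\max}$. By (15), the product of the others is $e^{O(U)}$. At $j=1$ and $j=n-1$ the weighted norm is equivalent to the ordinary one within a factor $O(U)$. The first and last steps of $F^n$ contribute factors $O(U^2)$ and $O(1)$.

We conclude that there is an absolute constant $C$ such that, for large $U$, assumption (14) implies

$$
n<\exp\left(\tfrac12u_1^2+CU\right).
\tag{16}
$$

If also $\zeta_n\le1$, then

$$
n>\exp\left(\tfrac12u_1^2-CU\right),\qquad |u_n+u_1|<C,\qquad
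\|DF^n(p)\|<L\equiv\exp\left(\tfrac12U^2+CU\right).
\tag{17}
$$

For fixed $U$ and small $\epsilon$, (16) and (17) also hold with $P$ in place of $F$. Indeed, segments satisfying (14) with $n\le\lceil L\rceil$ lie, up to index $n-1$, in a fixed compact subset of $\{\zeta\ne0\}$, where (B) applies. A longer counterexample to (16) can be truncated to $n=\lceil L\rceil$. A sequence of counterexamples with $\epsilon\to0$ would therefore have a subsequence converging to an orbit segment of $F$. The hypotheses are closed conditions and the conclusions are strict inequalities, so the limit would be a counterexample for $F$. From now on $(\zeta_j,u_j)=P^j(p)$.

Let $\mathcal N$ be the set of integers $n$ with

$$
\exp\left(\tfrac18U^2+CU\right)\le n\le\exp\left(\tfrac12U^2-CU\right),
$$

and let $N$ be their number. Then

$$
\frac{\ln N}{\ln L}=1-O(1/U).
\tag{18}
$$

For $n\in\mathcal N$, let $S_n$ be the set of points satisfying (14) and $P^n(p)\in S$. These sets are compact and pairwise disjoint. Call a continuous path in $S$ a *crossing* if it joins the sides $\zeta=-1$ and $\zeta=-1/(4U)$.

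Take any crossing and any $n\in\mathcal N$. By (12), $u_1\le1+o(1)$ at its left end and $u_1\ge2U-o(1)$ at its right end. It therefore has a subpath, parametrized by $t\in[0,1]$, on which $u_1$ runs from $U$ to $U/2$ without leaving $[U/2,U]$. Consider on this subpath the open condition

$$
\zeta_1,\dots,\zeta_{n-1}>1,\qquad \zeta_n>-1 .
$$

At $t=0$ it holds, and in fact $\zeta_n>1$, by the first inequality of (17). At $t=1$ it fails, by (16). Let $t_1$ be the first point at which it fails. The corresponding non-strict inequalities hold at $t_1$.

If $\zeta_j=1$ at $t_1$ for some $j<n$, then (17), applied to $j$, gives $u_j<-U/2+C$. This forces $\zeta_{j+1}<-1$, which is impossible. Hence $\zeta_n=-1$ at $t_1$.

Between the last $t<t_1$ with $\zeta_n=1$ and $t_1$, we have $|\zeta_n|\le1$. By (17), also $-2U<u_n<0$. The image of this piece under $P^n$ satisfies the hypothesis of (C) and contains a crossing. We have proved the following.

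**(E)** *For fixed large $U$ and small $\epsilon$, every crossing contains photons of all three fates. For each $n\in\mathcal N$ it also has a subpath in $S_n$ whose image under $P^n$ is a crossing.*

We can now return to the sky. By (D), for each small $l$ there is a closed interval $I\subset[\chi_0-\eta,\chi_0+\eta]$ carried onto a crossing by a smooth map $\Gamma$. Repeated use of (E) gives nested closed intervals $I_{n_1\dots n_m}$, with $n_i\in\mathcal N$, such that:

- the map $\Gamma_{n_1\dots n_m}=P^{n_1+\dots+n_m}\circ\Gamma$ is a crossing on $I_{n_1\dots n_m}$;
- this map sends each subinterval $I_{n_1\dots n_mn}$ into $S_n$.

By (17), the derivative of $\Gamma_{n_1\dots n_m}$ on $I_{n_1\dots n_m}$ is at most $C_0L^m$, where $C_0=\max|d\Gamma/d\chi|$. Let $\delta>0$ be the least distance between two of the sets $S_n$. Then

$$
\operatorname{dist}\left(I_{n_1\dots n_mn},\,I_{n_1\dots n_mn'}\right)\ge\frac{\delta}{C_0L^m},\qquad n\ne n' .
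\tag{19}
$$

Every infinite sequence $(n_1,n_2,\dots)$ determines a non-empty intersection of nested intervals. These intersections are disjoint, so all but countably many are single points. Let $T_l$ be the set of those points.

Each point of $T_l$ lies in arbitrarily short intervals containing photons of all three fates. Since the cones are open and disjoint, it belongs to

$$
\mathcal W=\partial\mathcal C\cap\partial\mathcal E_+\cap\partial\mathcal E_- .
$$

Its orbit stays in a compact set on which (B) applies, so the photon is bound.

Give $\mathcal N^{\mathbb N}$ the metric $L^{-m}$, where $m$ is the length of the common initial segment of two sequences. This space has Hausdorff dimension $\ln N/\ln L$. By (19), the map assigning to a point of $T_l$ its sequence is Lipschitz. Its image omits only countably many sequences. Hence

$$
\dim_{\rm H}T_l\ge\frac{\ln N}{\ln L}
\tag{20}
$$

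for every $l$ in some interval $(0,l_0)$, where $l_0$ depends on $B$, the observer, $\eta$ and $U$.

We use Marstrand's slicing inequality [18, chapter 7] in the following form. If the sections $l={\rm const}$ of a plane set have $s$-dimensional Hausdorff measure at least one for all $l$ in an interval, then the set has dimension at least $1+s$. By (20), this applies for every $0<s<\ln N/\ln L$. Letting $U\to\infty$ in (18), and recalling that $\eta$ is arbitrarily small, we obtain the main result.

**Theorem.** *Let $B>0$, and let a static observer be located anywhere outside the horizon and off the axis. Then, for every neighbourhood $\mathcal O$ of $\mathbf d_0$ on the sky,*

$$
\dim_{\rm H}\left(\partial\mathcal C\cap\partial\mathcal E_+\cap\partial\mathcal E_-\cap\mathcal O\right)=2 .
$$

*The same holds for the subset of these directions whose photons are bound. The dimension of its section at fixed $l\ne0$ tends to one as $l\to0$.*

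The construction also excludes a Carter-like constant; the argument is a variant of Moser's [19]. Let $Q$ be a real-analytic constant of the photon motion, invariant under translations of $t$ and $\phi$. At fixed energy and small $l$, it defines an analytic $P$-invariant function on $\Sigma$. Let $K$ be the compact union of the sets $P^j(S_n)$, with $0\le j<n$ and $n\in\mathcal N$. We have

$$
DF=\begin{pmatrix}1+\zeta^{-2}&1\\ \zeta^{-2}&1\end{pmatrix},\qquad
(DF)^{-1}=\begin{pmatrix}1&-1\\-\zeta^{-2}&1+\zeta^{-2}\end{pmatrix}.
$$

For small $\epsilon$, the matrices $DP$ and $(DP)^{-1}$ have the same sign patterns on $K$. Their absolute row sums are uniformly greater than one.

Invariance means $dQ_p=dQ_{P(p)}\,DP$. If the components of a non-zero $dQ_p$ have a non-negative product, its $\ell^1$ norm therefore grows exponentially along the backward orbit. Otherwise it grows along the forward orbit. Since $dQ$ is bounded on $K$, it vanishes on every two-sided orbit in $K$. In particular, it vanishes on the limit set of every forward orbit in $K$.

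An analytic function has finitely many critical values on a compact set [20]. So $Q$ takes finitely many values on the points whose forward orbits stay in $K$. By (E), every horizontal segment across $S$ contains uncountably many such points. By analyticity, $Q$ equals one of these values on the whole segment, and by continuity it is constant on $S$.

This holds for every energy and all small $l>0$. Thus $dQ\wedge dp_t\wedge dp_\phi$ vanishes on an open part of the future null cone bundle, and by analyticity on all of it.

**Corollary.** *For every $B>0$, any stationary and axisymmetric real-analytic constant of the photon motion is functionally dependent on the energy and the axial angular momentum.*

## 5. Concluding remarks

The equatorial capture cones of [4] are sections of a much more complicated structure. Every neighbourhood of their single escape direction contains open sets of captured photons and of photons escaping along each half of the axis. These sets have a common boundary of dimension two. This remains so above the critical field $B_{\rm c}\approx0.0947$ of [4], where no equatorial photon is bound.

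Since the spacetime is static, $\mathcal C$ also gives the shadow formed by all rays that can be traced back to the horizon. Its edge has box dimension two as well, so its uncertainty exponent is zero. Neither hypothesis of the theorem can be dropped. For $B=0$, or for an observer on the axis, the cones are those of the Schwarzschild spacetime, and the edge of the capture cone is a circle.

The value two is approached through photons with $l\to0$, which travel out to $\rho\approx(|l|B^4)^{-1/3}$. The theorem therefore concerns the complete Ernst spacetime. It does not give the dimension when rays are stopped on a sphere of fixed finite radius, as in [5, 6]. We have also not determined whether the boundary has zero solid angle.
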